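\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sC}{\mathcal C}
\newcommand{\ts}{\otimes}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
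\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{Optimal determinant twists for ample vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we ask which power of $\det E$ makes the symmetric powers of an ample vector bundle $E$ positively curved. For each rank $r\geq 2$ and each $k\geq1$, we show that $S^kE\ts(\det E)^t$ is Griffiths-positive for all ample $E$ if and only if $t\geq1$. We also show that $S^kE\ts\det E$ need not be dual-Nakano-semipositive, which disproves the dual half of a theorem of Liu, Sun and Yang. In rank two we find the correct statement: $S^kE\ts(\det E)^2$ has a metric which is both Nakano-positive and dual-Nakano-positive, and no smaller real exponent works for all $k$.
\end{abstract}

\section{Introduction}

The curvature of a Hermitian vector bundle can be positive in the sense of Nakano \cite{Na}, in the dual sense, or in the sense of Griffiths \cite{G}. Each of the first two conditions implies the third, and the third implies ampleness in the sense of Hartshorne \cite{Har}. Griffiths asked whether every ample bundle is Griffiths-positive. This is true on curves (\cite{U}, \cite{CF}). It was recently disproved by Du and Xie \cite{DX}, with a bundle of rank two on an abelian surface. Examples on rational surfaces are given in \cite{O} and by Liu and Wan \cite{LW}.

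Positive metrics do exist after a twist by the determinant. If $E$ is ample, then $S^kE\ts\det E$ is Griffiths-positive by Mourougane--Takayama \cite{MT} and Nakano-positive by Berndtsson \cite{B1}. The main theorem of Liu, Sun and Yang \cite[Theorem 1.1]{LSY} asserts more. For $E$ of rank $r$ and a line bundle $F$, it states that
\begin{equation}\label{lsy}
S^{r+k}E\ts\det E^*\ts F\ \text{ ample}\quad\Longrightarrow\quad S^kE\ts F\ \text{ Nakano-positive and dual-Nakano-positive}.
\end{equation}
Demailly \cite{D} introduced the thresholds $\tau_G(E)$, $\tau_N(E)$, $\tau_{N^*}(E)$ of the real exponents $t$ for which $E\ts(\det E)^t$ is positive in the three senses. He deduced from \cite{B1} and \cite{LSY} that they are less than $1$ for ample $E$, and asked whether they can reach or exceed $0$ (\cite[Question 1.14]{D}). The counterexamples above concern $k=1$ and $t=0$.

Our first result shows that the twist in \eqref{lsy} cannot be reduced at all, even for Griffiths positivity, and that for dual-Nakano-positivity it is too small. Real twists are defined in Section 2. For $k\geq1$ put
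\[
t_k=\max\Big\{\frac32-\frac1{2k+6},\ \frac{2k}{k+1}\Big\}.
\]
Thus $t_k\geq 11/8$, and $t_k\to2$ as $k\to\infty$.

\begin{theorem}\label{neg}
Let $r\geq2$ and $k\geq1$ be integers and $t$ a real number.
\begin{enumerate}
\item If $t<1$, there is an ample vector bundle $E$ of rank $r$ on a projective manifold such that $S^kE\ts(\det E)^t$ has no Griffiths-semipositive metric.
\item If $t<t_k$, there is an ample vector bundle $E$ of rank $r$ on a projective manifold such that $S^kE\ts(\det E)^t$ has no dual-Nakano-semipositive metric.
\end{enumerate}
\end{theorem}

\noindent Taking $t=1$ and $F=\det E$ in part (2), we see that the dual-Nakano half of \eqref{lsy} is false for every $r\geq2$ and $k\geq1$. The gap in its proof is located in Remark \ref{gap}. The Nakano half is correct, and the vanishing theorem derived from \eqref{lsy} remains true (Remark \ref{vanishing}). The base manifolds in Theorem \ref{neg} have large dimension, depending on $k$ and $t$.

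In rank two we prove the following replacement for \eqref{lsy}.

\begin{theorem}\label{pos}
Let $E$ be a vector bundle of rank two and $F$ a line bundle on a projective manifold, and let $k\geq0$. If $S^{k+4}E\ts(\det E^*)^2\ts F$ is ample, then $S^kE\ts F$ carries a metric which is at the same time Nakano-positive and dual-Nakano-positive.
\end{theorem}

\noindent It is the genus zero case of a theorem on families of curves.

\begin{theorem}\label{curves}
Let $p:Y\to X$ be a holomorphic submersion of projective manifolds whose fibers are connected curves. Let $L$ be an ample line bundle on $Y$ such that $K_{Y/X}\ts L$ has positive degree on the fibers. Then $p_*(K_{Y/X}^2\ts L)$ carries a metric which is at the same time Nakano-positive and dual-Nakano-positive.
\end{theorem}

Together with Berndtsson's theorem, these results give the optimal exponents.

\begin{corollary}\label{sharp}
Let $t$ be a real number.
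\begin{enumerate}
\item Fix $r\geq2$ and $k\geq1$. Then $S^kE\ts(\det E)^t$ is Griffiths-positive for all ample $E$ of rank $r$ if and only if $t\geq1$. The same holds for Nakano-positivity. In particular $\sup\tau_G(E)=\sup\tau_N(E)=1$ over the ample bundles of rank $r$.
\item $S^kE\ts(\det E)^t$ is dual-Nakano-positive for all ample $E$ of rank two and all $k\geq1$ if and only if $t\geq2$. For each fixed $k\geq1$, the least integer exponent with this property is also $2$.
\end{enumerate}
\end{corollary}

\noindent Part (1) shows in particular that no fixed symmetric power makes all ample bundles of rank two Griffiths-positive. We do not determine the optimal dual-Nakano exponent in rank $r\geq3$. There we only know that it lies between $t_k$ and $k+r+1$; see Section 7.

The model for Theorem \ref{curves} is the theorem of Liu, Sun, Yang and Yau \cite{LSYY} that the Weil--Petersson metric is semi-Nakano-negative, which corresponds to trivial $L$. We use their symmetrization of the Green kernel, together with curvature formulas of Berndtsson \cite{B2} and Schumacher \cite{Sch}. For general $L$ two different Green kernels occur, and we compare them by Kato's inequality.

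For Theorem \ref{neg} we follow the strategy of Du and Xie, who place a split bundle and an ample bundle in one irreducible family. As in \cite{LW}, irreducibility comes from a theorem of Walter \cite{W}. The new point is to do this in very large rank and then pass to the Grassmann bundle of rank two quotients. A limit of positive metrics then produces an $SL_2$-invariant singular metric on the space of $N$ points of $\PP^1$, and there the obstructions can be computed exactly. An obstruction to fiberwise functorial constructions of Griffiths-positive metrics was found earlier by Lempert; see the introduction of \cite{DX}.

\section{Background material}

Let $(V,h)$ be a Hermitian holomorphic vector bundle, with curvature endomorphisms $R_{i\bar j}$ in local coordinates.

\begin{definition}
The metric $h$ is \emph{Griffiths-positive}, \emph{Nakano-positive} or \emph{dual-Nakano-positive} if, respectively,
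\[
\sum\la R_{i\bar j}u,u\ra\zeta^i\bar\zeta^j>0,\qquad \sum\la R_{i\bar j}u_i,u_j\ra>0,\qquad \sum\la R_{i\bar j}u_j,u_i\ra>0
\]
for all nonzero $\zeta$, $u$ and $(u_1,\dots,u_n)$. Semipositivity and seminegativity are defined in the same way. A bundle has one of these properties if some smooth metric on it does.
\end{definition}

A metric is dual-Nakano-semipositive exactly when its dual is Nakano-seminegative. Griffiths and dual-Nakano semipositivity pass to quotient bundles. We write $\PP(E^*)$ for the bundle of lines in $E^*$, so that $E$ is ample when $\sO_{\PP(E^*)}(1)$ is. For the standard properties of ample and nef bundles we refer to \cite{L}.

If $\Lambda$ is a line bundle and $t$ is real, a metric on $V\ts\Lambda^t$ is a product $h\cdot h_\Lambda^t$, with curvature $R^h+tR^{h_\Lambda}\ts\mathrm{Id}$. In a local frame of $\Lambda$ it is a metric on $V$, and a change of frame multiplies it by $|f|^{2t}$ with $f$ holomorphic and nowhere zero. Everything in this section is invariant under such factors, and so applies to twisted bundles.

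We shall take limits of seminegative metrics, and these may be singular or degenerate. The following definition is in the spirit of Raufi \cite{R}. We write $H(\xi)$ for $H(\xi,\xi)$.

\begin{definition}
Let $W$ be a holomorphic vector bundle on an $n$-dimensional manifold. A \emph{Griffiths form} on $W$ is a family $H$ of positive semidefinite Hermitian forms on the fibers such that $H(\xi)$ is plurisubharmonic for every local holomorphic section $\xi$. It is a \emph{Nakano form} if moreover
\begin{equation}\label{nform}
\sum_{i,j}\p_i\p_{\bar j}\,H(\xi_i,\xi_j)\geq0
\end{equation}
in the sense of distributions, for all local holomorphic sections $\xi_1,\dots,\xi_n$.
\end{definition}

Condition \eqref{nform} says that $\sq\p\bp\big((\sq)^{(n-1)^2}H(u,u)\big)\geq0$ for every local holomorphic $W$-valued $(n-1)$-form $u$, so it does not depend on the coordinates. Forms of both types are locally bounded. If $H$ is a smooth metric, then
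\begin{equation}\label{smooth}
\sum\p_i\p_{\bar j}H(\xi_i,\xi_j)=H\Big(\sum\nabla_i\xi_i\Big)-\sum H(R_{i\bar j}\xi_i,\xi_j).
\end{equation}
Hence a smooth metric is a Nakano form exactly when it is Nakano-seminegative. Similarly it is a Griffiths form exactly when it is Griffiths-seminegative.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Both types of forms are preserved by pull-back under holomorphic maps and holomorphic bundle maps, and by multiplication by $|f|^{2c}$ with $f$ holomorphic and $c\geq0$.
\item A nonzero form on a connected manifold is nonzero almost everywhere.
\item Let $H$ be a Nakano form on a surface, $u$ a smooth real function and $\eta$ a holomorphic $W$-valued $1$-form. Then $T=\sq\,e^uH(\eta,\eta)$ satisfies $\sq\p\bp T\geq\sq\p\bp u\wedge T$.
\item Let $\rho$ be a finite surjective map of manifolds. If $\rho^*W$ has a smooth metric which is a Griffiths (Nakano) form, then $W$ has a nonzero Griffiths (Nakano) form.
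\end{enumerate}
\end{lemma}

\begin{proof}
In a local trivialization the defining conditions are linear and translation invariant. Convolving $H$ with a radial mollifier and adding $\eps\,\mathrm{Id}$, we obtain smooth metrics of the same type which decrease pointwise to $H$. For smooth metrics, (3) and the invariance under holomorphic maps follow from \eqref{smooth} and its Griffiths analogue. So does the invariance under multiplication by $(|f|^2+\eps)^c$. These statements pass to the limit by dominated convergence. Invariance under bundle maps is immediate from the definition.

For (2), the function $|e^f|^2\tr H$ is plurisubharmonic for every local holomorphic $f$. Hence $\log\tr H$ is plurisubharmonic or identically $-\infty$.

For (4), sum the metric over the fibers of $\rho$, with multiplicities. This gives a continuous metric $H$ on $W$. The function $H(\xi)$ and the current $H(u,u)$ are the direct images of the corresponding objects for $\rho^*\xi$ and $\rho^*u$, and direct images commute with $\p\bp$.
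\end{proof}

\begin{lemma}\label{compact}
Let $\mathcal X\to U$ be a proper holomorphic submersion with fibers $X_\tau$, and let $W$ be a bundle on $\mathcal X$ with a smooth metric $h_0$. Let $\tau_\nu\to0\in U$, and let $H_\nu$ be Griffiths (Nakano) forms on $W|_{X_{\tau_\nu}}$ with $\sup\tr_{h_0}H_\nu=1$. Then a subsequence converges, in $L^1_{\rm loc}$ in product charts, to a nonzero Griffiths (Nakano) form on $W|_{X_0}$.
\end{lemma}

\begin{proof}
Cover $X_0$ by finitely many product charts on which $W$ is trivial. For constant $\xi$ the functions $H_\nu(\xi)$ are nonnegative, plurisubharmonic and locally uniformly bounded. By polarization, a subsequence of $H_\nu$ converges in $L^1_{\rm loc}$ in each chart. The defining inequalities pass to the limit and to its mollifications. The mollifications decrease to an everywhere defined form of the same type, and these forms agree on overlaps. Finally, we may assume that points at which the suprema are attained converge. The mean value inequality at these points shows that the limit is not zero.
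\end{proof}

\section{Curvature formulas}

Let $p:Y\to X$ and $L$ be as in Theorem \ref{curves}, and put $M=K_{Y/X}\ts L$. Fix a metric $e^{-\varphi}$ of positive curvature on $L$. Let $(s^1,\dots,s^n,z)$ be local coordinates with $p(s,z)=s$. We look for a metric $e^{-\psi}$ on $M$, written in the frame $dz\ts e_L$, such that
\begin{equation}\label{ke}
g:=\psi_{z\bar z}=e^{\psi-\varphi}.
\end{equation}
This equation does not depend on the coordinates. Since $M$ has positive degree, on each fiber it takes the form $\omega_0+\sq\p\bp u=e^u\Omega_0$ with $\omega_0,\Omega_0$ positive area forms. It therefore has a unique smooth solution \cite{Y}. Its linearization is the invertible operator $1+\Box$, where $\Box=-g^{-1}\p_z\p_{\bar z}$. So $\psi$ is smooth on $Y$.

We give the fibers the area form $dv=g\,\sq\,dz\wedge d\bar z$, and we give $p_*(K_{Y/X}\ts M)$ the $L^2$ metric defined by $\psi$. Put
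\[
a_i=-\frac{\psi_{i\bar z}}g,\qquad v_i=\p_i+a_i\p_z,\qquad \mu_i=\p_{\bar z}a_i,\qquad c_{i\bar j}=\psi_{i\bar j}-\frac{\psi_{i\bar z}\psi_{z\bar j}}g .
\]
Let $b_{i\bar j}$ be the Levi form of $\varphi$ evaluated on $v_i,v_j$. The matrix $(b_{i\bar j})$ is positive definite. The next lemma is a twisted form of Schumacher's identity \cite{Sch}.

\begin{lemma}\label{schumacher}
$(1+\Box)c_{i\bar j}=\mu_i\bar\mu_j+b_{i\bar j}$.
\end{lemma}

\begin{proof}
Both sides are independent of the fiber coordinate. After a change $z\mapsto\alpha z+\sum s^i(\alpha_i+\beta_iz)$, we may assume that $g=1$ and $a_i=\p_za_i=0$ at the origin. At that point $\psi_{i\bar z}=0$, $g_i=0$ and $\psi_{i\bar z\bar z}=-\mu_i$. Hence $(c_{i\bar j})_{z\bar z}=g_{i\bar j}-\mu_i\bar\mu_j$. By \eqref{ke}, we also have $c_{i\bar j}=\psi_{i\bar j}=\varphi_{i\bar j}+(\log g)_{i\bar j}=b_{i\bar j}+g_{i\bar j}$. Subtracting gives the result.
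\end{proof}

Berndtsson's formula \cite[Theorem 1.2]{B2}, polarized in the base directions, states that
\begin{equation}\label{bern}
\la R_{i\bar j}u,u'\ra=\int_{Y_s}c_{i\bar j}\la u,u'\ra\,dv+\big\la(1+\Delta')^{-1}\mu_iu,\ \mu_ju'\big\ra
\end{equation}
for $u,u'\in H^0(Y_s,K_{Y_s}\ts M)$. Here $\mu_iu$ is the $M$-valued $(0,1)$-form obtained by contracting $\mu_i\,d\bar z\ts\p_z$ with $u$, and $\Delta'=\nabla'^*\nabla'$, where $\nabla'$ is the $(1,0)$-part of the Chern connection.

We identify the $M$-valued form $w\,d\bar z$ with the section $\sigma=w/g$ of $L$. By \eqref{ke} this is an isometry, and $w_z-\psi_zw=g(\sigma_z-\varphi_z\sigma)$. Therefore $\Delta'$ becomes the operator
\begin{equation}\label{weitz}
\Delta'=-\frac1g\nabla_{\bar z}\nabla_z=\Box_L+\frac{\varphi_{z\bar z}}{2g},\qquad \Box_L=-\frac1{2g}(\nabla_z\nabla_{\bar z}+\nabla_{\bar z}\nabla_z),
\end{equation}
on sections of $(L,e^{-\varphi})$. Let $G(x,y)$ and $G_L(x,y)$ be the kernels of $(1+\Box)^{-1}$ and $(1+\Delta')^{-1}$ with respect to $dv$. They are integrable and smooth off the diagonal, and $G$ is positive and symmetric.

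\begin{lemma}\label{kato}
$|G_L(x,y)|\leq G(x,y)$.
\end{lemma}

\begin{proof}
This is Kato's inequality. Let $\sigma$ be a smooth section of $L$, and put $\tau=(1+\Delta')^{-1}\sigma$ and $f=(|\tau|^2+\eps^2)^{1/2}$. We have $2|f_z|^2\leq|\nabla_z\tau|^2+|\nabla_{\bar z}\tau|^2$. Computing $\Box f^2$, and using \eqref{weitz} and $\varphi_{z\bar z}>0$, we get
\[
f\,\Box f\leq\operatorname{Re}\la\Box_L\tau,\tau\ra\leq|\sigma||\tau|-|\tau|^2 .
\]
Thus $(1+\Box)f\leq|\sigma|+\eps$. Letting $\eps\to0$ gives $|\tau|\leq(1+\Box)^{-1}|\sigma|$. Now let $\sigma$ tend to a point mass.
\end{proof}

Choose measurable unitary frames of $K_{Y_s}$ and $L|_{Y_s}$, so that $\mu_i$, $u$, $u'$ and $G_L$ become functions. Lemma \ref{schumacher} and \eqref{bern} give the following formula.

\begin{proposition}\label{formula}
With all integrals taken over $Y_s\times Y_s$,
\[
\la R_{i\bar j}u,u'\ra=\iint G(x,y)\,\big(b_{i\bar j}+\mu_i\bar\mu_j\big)(x)\,u(y)\overline{u'(y)}+\iint G_L(y,x)\,\mu_i(x)u(x)\,\overline{\mu_j(y)u'(y)} .
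\]
\end{proposition}

\section{Positivity of Hermitian metrics}

\begin{proof}[Proof of Theorem \ref{curves}]
Let $u_1,\dots,u_n\in H^0(Y_s,K_{Y_s}\ts M)$, not all zero. By Lemma \ref{schumacher} and the positivity of $G$, the matrix $(c_{i\bar j})$ is positive definite. The operator $(1+\Delta')^{-1}$ is positive. So \eqref{bern} gives $\sum\la R_{i\bar j}u_i,u_j\ra>0$, and the metric is Nakano-positive.

For the dual condition put $\Phi(x,y)=\sum_i\mu_i(x)\overline{u_i(y)}$. By Proposition \ref{formula},
\begin{align*}
\sum_{i,j}\la R_{i\bar j}u_j,u_i\ra={}&\iint G(x,y)\sum_{i,j}b_{i\bar j}(x)\,\overline{u_i(y)}\,u_j(y)\\
&+\iint G(x,y)\,|\Phi(x,y)|^2+\iint G_L(y,x)\,\Phi(x,y)\,\overline{\Phi(y,x)} .
\end{align*}
The first integral is strictly positive. By Lemma \ref{kato} and the symmetry of $G$, the absolute value of the third is at most
\[
\frac12\iint G(x,y)\big(|\Phi(x,y)|^2+|\Phi(y,x)|^2\big),
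\]
which equals the second. Hence the metric is dual-Nakano-positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $p:Y=\PP(E^*)\to X$ be the projection. Then $K_{Y/X}=\sO(-2)\ts p^*\det E$. Put
\[
L=\sO(k+4)\ts p^*\big((\det E^*)^2\ts F\big).
\]
This is the restriction, under the Veronese embedding, of the tautological bundle of $S^{k+4}E\ts(\det E^*)^2\ts F$. So $L$ is ample. The bundle $K_{Y/X}\ts L$ has degree $k+2$ on the fibers, and $p_*(K_{Y/X}^2\ts L)=S^kE\ts F$. Theorem \ref{curves} applies.
\end{proof}

\section{Invariant forms on configurations of points}

Fix $k\geq1$. Let $\Omega_N=(\C^2\setminus\{0\})^N$, and write $[v,w]=\det(v,w)$.

\begin{definition}
An \emph{invariant} Griffiths (Nakano) form of \emph{weights} $a_1,\dots,a_N\in\mathbb R$ is a Griffiths (Nakano) form $H$ on the trivial bundle $\Omega_N\times S^k\C^2$ such that
\[
H_{\gamma v}(\gamma\xi)=H_v(\xi),\qquad H_{(\lambda_1v_1,\dots,\lambda_Nv_N)}=\prod_j|\lambda_j|^{2a_j}\,H_v
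\]
for all $\gamma\in SL_2(\C)$ and $\lambda_j\in\C^*$.
\end{definition}

Multiplying $H$ by $|[v_i,v_j]|^{2c}$, with $c\geq0$, gives an invariant form of the same type and raises $a_i$ and $a_j$ by $c$. The goal of this section is the following result.

\begin{theorem}\label{config}
An invariant form on $\Omega_N$ whose weights are all less than $\theta$ is zero in each of the following cases:
\begin{enumerate}
\item it is a Griffiths form, $N=k+2$ and $\theta=1$;
\item it is a Nakano form, $N=k+4$ and $\theta=\frac{k+2}{k+3}$;
\item it is a Nakano form, $N=k+5$ and $\theta=\frac k{k+1}$.
\end{enumerate}
\end{theorem}

\subsection{Griffiths forms}

\begin{lemma}\label{nonzero}
Let $H\neq0$ be an invariant Griffiths form. Then all $a_j\geq0$. If $a_1<1$, the plurisubharmonic function $H_v(v_1^k)$ is not identically zero.
\end{lemma}

\begin{proof}
A nonnegative plurisubharmonic function on $\C^2\setminus\{0\}$ which is homogeneous of negative degree vanishes, by the maximum principle on affine lines missing the origin. Applied to $\tr H$, this gives $a_j\geq0$.

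Let $D_{v_1}:S^k\C^2\to S^{k-1}\C^2$ be the derivation extending $w\mapsto[v_1,w]$. It is surjective, with kernel $\C v_1^k$. If $H_v(v_1^k)\equiv0$, then $H_v(\xi)=H'_v(D_{v_1}\xi)$ for a family of forms $H'$ on $S^{k-1}\C^2$. Since $D_{v_1}$ has local holomorphic right inverses, $H'$ is a Griffiths form. Its weight in $v_1$ is $a_1-1<0$. Hence $H'=0$, a contradiction.
\end{proof}

Put $v(z)=(1,z)$, and write $H_z$ for the value of $H$ at $(v(z_1),\dots,v(z_N))$. For $I\subset\{1,\dots,N\}$ let
\[
m_I=\frac12\Big(k+\sum_{i\in I}a_i-\sum_{j\notin I}a_j\Big).
\]

\begin{lemma}\label{collide}
Fix $\zeta\in\C$ and points $z_j\neq\zeta$ for $j\notin I$. There is a constant $C$ such that
\[
H_z\big(v(\zeta)^k\big)\leq C\,\tau^{2m_I}
\]
whenever $0<\tau\leq1$ and $|z_i-\zeta|\leq\tau$ for all $i\in I$.
\end{lemma}

\begin{proof}
By invariance we may take $\zeta=0$. Let $\gamma=\operatorname{diag}(\tau^{1/2},\tau^{-1/2})$. Then
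\[
\gamma v(z_i)=\tau^{1/2}\,v(z_i/\tau),\qquad \gamma v(z_j)=\tau^{-1/2}\,(\tau,z_j),\qquad \gamma v(0)^k=\tau^{k/2}v(0)^k .
\]
So $H_z(v(0)^k)=\tau^{2m_I}H_w(v(0)^k)$, where $w_i=v(z_i/\tau)$ for $i\in I$ and $w_j=(\tau,z_j)$ for $j\notin I$. The point $w$ stays in a compact subset of $\Omega_N$, on which $H$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{config}(1)]
Number the points so that $a_1\geq a_2$. Then $2m_{\{1\}}\geq k-(a_3+\dots+a_{k+2})>0$. Apply Lemma \ref{collide} with $\zeta=z_1$ and let $\tau\to0$. We find that $H_v(v_1^k)=0$ almost everywhere, and hence everywhere. By Lemma \ref{nonzero}, $H=0$.
\end{proof}

\subsection{Nakano forms}

The obstruction comes from letting two of the points move. The $1$-form $\eta$ below is the Kodaira--Spencer pairing between this motion and the quadratic differentials with simple poles at $k+4$ points.

\begin{proposition}\label{two}
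Let $H$ be an invariant Nakano form on $\Omega_N$, with $N\geq k+4$. Suppose that $a_1,a_2<1$ and that
\[
m_{\{1,2,j\}}>\max\{a_1,a_2\}\qquad\text{for } j=3,\dots,k+4 .
\]
Then $H=0$.
\end{proposition}

\begin{proof}
Multiplication by $|[v_1,v_2]|^{2c}$ raises $a_1$, $a_2$ and each $m_{\{1,2,j\}}$ by $c$. So we may assume that $a_1,a_2<1$ and $m_{\{1,2,j\}}\geq1$ for $3\leq j\leq k+4$. Fix distinct points $z_3,\dots,z_N\in\C$. We regard $H$ as a function of $v_1,v_2$, and use affine coordinates $x=z_1$, $y=z_2$ on $\PP^1\times\PP^1$.

The $S^k\C^2$-valued form
\[
\alpha=\frac{v(z)^k\,dz}{(z-z_3)\cdots(z-z_{k+4})}
\]
on $\PP^1$ has simple poles at $z_3,\dots,z_{k+4}$ and is regular at infinity. Let $\alpha_1,\alpha_2$ be its pull-backs by the two projections. Then
\[
\eta=\frac{\alpha_2-\alpha_1}{[v_1,v_2]}
\]
is a meromorphic $1$-form with values in $W=S^k\C^2\ts\sO(-1,-1)$. Its poles lie on the divisor $D$ of bidegree $(k+3,k+3)$ consisting of the diagonal and the lines $x=z_j$ and $y=z_j$, for $3\leq j\leq k+4$. The product $\tilde H=|v_1|^{2-2a_1}|v_2|^{2-2a_2}H$ is a bounded family of Hermitian forms on $W$.

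Let $\Sigma$ be the blow-up of $\PP^1\times\PP^1$ at the triple points $(z_j,z_j)$ of $D$. The reduced preimage $\tilde D$ of $D$ has simple normal crossings. Let $\omega_{\log}$ be the positive $(1,1)$-form on $\Sigma\setminus\tilde D$ given by a smooth metric on $T_\Sigma(-\log\tilde D)$. We claim that
\begin{equation}\label{logbound}
\sq\,\tilde H(\eta,\eta)\leq C\,\omega_{\log}.
\end{equation}
Away from the diagonal $\eta$ has logarithmic poles, so the claim is clear there. Near a point of the diagonal which is not a triple point, write $\alpha=\phi(z)\,dz$ in a local coordinate. Up to a unit,
\[
\eta=\frac{\phi(x)-\phi(y)}{x-y}\,dx+\phi(y)\,\frac{d(x-y)}{x-y},
\]
which is again logarithmic. Near a triple point, translate so that $z_j=0$ and write $\alpha=\phi(z)\,dz/z$. By symmetry it is enough to treat the region $|x|\leq|y|$. With $x=wy$,
\[
\eta=\frac{\phi(x)-\phi(y)}{x-y}\,\frac{dx}x+\frac{\phi(y)}y\,\frac{dw}{w(w-1)} .
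\]
The vector $\phi(0)$ is a multiple of $v(0)^k$. Lemma \ref{collide} with $I=\{1,2,j\}$ and $\tau=|y|$ gives $H(\phi(0))\leq C|y|^2$. As $H$ is bounded, $H(\phi(y))\leq C'|y|^2$ as well. The forms $dx/x$ and $dw/(w(w-1))$ are logarithmic on $\Sigma$. This proves \eqref{logbound}.

Let $\sigma$ be the section defining $D$, with norm taken in the Fubini--Study metric. For $\delta>0$ put $T=\sq\,|\sigma|^{2\delta}\tilde H(\eta,\eta)$. Let $\omega_1,\omega_2$ be the Fubini--Study forms $\sq\p\bp\log|v_i|^2$. By Lemma \ref{basic}(3), outside $D$ we have
\[
\sq\p\bp T\geq\omega\wedge T,\qquad \omega=\sum_{i=1}^2\big(1-a_i-(k+3)\delta\big)\,\omega_i .
\]
Fix $\delta$ so small that $\omega>0$. Let $\chi$ be a smooth decreasing function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_R=\chi(-R^{-1}\log|\sigma|^2)$ for $R\geq1$. The forms $\p\log|\sigma|^2$ and $\p\bp\log|\sigma|^2$ are bounded with respect to $\omega_{\log}$. Hence $\pm\sq\p\bp\chi_R\leq CR^{-1}\omega_{\log}$, and by \eqref{logbound}
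\[
\int\chi_R\,\omega\wedge T\leq\int\sq\p\bp\chi_R\wedge T\leq\frac{C'}R\int|\sigma|^{2\delta}\,\omega_{\log}^2 .
\]
The last integral is finite, because $\sigma$ vanishes on every component of $\tilde D$. Letting $R\to\infty$, we get $T=0$ almost everywhere.

The coefficient of $dx$ in $\eta$ is a nonzero multiple of $v(x)^k$. Since $z_3,\dots,z_N$ were arbitrary distinct points, $H_v(v_1^k)$ vanishes almost everywhere on $\Omega_N$, and hence everywhere. By Lemma \ref{nonzero}, $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{config}(2)]
Suppose that $H\neq0$, and put $\eps_j=1-a_j$. By Lemma \ref{nonzero} we have $\frac1{k+3}<\eps_j\leq1$. So each $\eps_i$ is smaller than the sum of the other $k+3$. For small $\delta>0$ the same is true of the positive numbers $\eps_j-\delta$. Divide a circle into consecutive arcs of these lengths. Let $c_{ij}$ be the length of the set of points of the $i$-th arc whose antipode lies in the $j$-th arc. Then $c_{ii}=0$, $c_{ij}=c_{ji}\geq0$ and $\sum_jc_{ij}=\eps_i-\delta$.

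The product of $H$ with $\prod_{i<j}|[v_i,v_j]|^{2c_{ij}}$ is a nonzero invariant Nakano form whose weights all equal $1-\delta$. For this form
\[
m_{\{1,2,j\}}=1+\tfrac12(k-2)\delta>1-\delta ,
\]
because $k\geq1$. This contradicts Proposition \ref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{config}(3)]
Put $\eps_j=1-a_j$, and number the points so that $\frac1{k+1}<\eps_1\leq\dots\leq\eps_{k+5}$. Let $I=\{1,2,j\}$ with $3\leq j\leq k+4$. The complement of $I$ consists of $k+5$ and of $k+1\geq2$ further indices, all at least $3$. Therefore
\[
2m_I=1+\sum_{i\notin I}\eps_i-\sum_{i\in I}\eps_i\geq1+(k-1)\eps_1>2(1-\eps_1)=2\max\{a_1,a_2\}.
\]
Proposition \ref{two} gives $H=0$.
\end{proof}

\section{Degenerations of ample vector bundles}

We now carry the obstructions of Section 5 over to projective manifolds.

\begin{theorem}\label{transfer}
Let $k\geq1$, $N\geq2$, $t\geq0$ and $\theta>(k+2t)/N$. Suppose that every invariant Griffiths (Nakano) form on $\Omega_N$ with all weights less than $\theta$ is zero. Then there are a projective manifold $X$ and a nef bundle $Q$ of rank two on $X$, with $\det Q$ ample, such that $S^kQ^*\ts(\det Q^*)^t$ has no nonzero Griffiths (Nakano) form.
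\end{theorem}

The proof occupies the rest of this section. The word ``form'' refers throughout to the chosen one of the two types.

\subsection{A split limit of ample bundles}

Let $B$ be the blow-up of $\PP^2$ at points $p_0,p_1,\dots,p_N$, no three of them collinear. Let $Z_0,\dots,Z_N$ be the exceptional curves and $\sO_B(1)$ the pull-back of $\sO_{\PP^2}(1)$. Projection from $p_0$ is a ruling $B\to\PP^1$, whose fiber class we denote by $f$. A torsion-free sheaf $\sF$ on $B$ is \emph{prioritary} if $\Ext^2(\sF,\sF(-f))=0$. We use the following theorem of Walter \cite[Proposition 2]{W}: \emph{on a birationally ruled surface, the stack of prioritary sheaves with given rank at least two and given Chern classes is smooth and irreducible.}

A vector bundle $\sF$ which is trivial on a general fiber is prioritary. Indeed, $\Ext^2(\sF,\sF(-f))$ is dual to $\Hom(\sF,\sF(K_B+f))$, and $(K_B+f)\cdot f=-2$.

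Fix an ample line bundle $A_0$ on $B$ and put $A=A_0\ts\sO_B(1)$. For an integer $\ell\geq2$ define
\[
L_j=\sO_B\big(\ell(Z_1+\dots+Z_N-NZ_j)\big)\quad(1\leq j\leq N),\qquad q=\ell^2N(N-1)-1 .
\]
The bundle $A$ does not depend on $\ell$.

\begin{proposition}\label{family}
There is a family of vector bundles $\sE_\tau$ on $B$, parametrized by a smooth pointed variety $(U,0)$, such that
\[
\sE_0=\bigoplus_{j=1}^N(L_j\ts A)^{\oplus q}
\]
and $\sE_\tau$ is ample for $\tau$ in a dense subset of $U$.
\end{proposition}

\begin{proof}
The bundle $\sF_0=\bigoplus_jL_j^{\oplus q}$ is trivial on a general fiber. We have $\sum c_1(L_j)=0$ and $L_j^2=-\ell^2N(N-1)=-(q+1)$. So $\sF_0$ has rank $Nq$, $c_1=0$ and $\ch_2=-Nq(q+1)/2$.

A general choice of $q+1$ forms of degree $q$ on $\PP^2$ defines a globally generated bundle $\sG$ on $B$ by
\[
0\to\sO_B(-q)\to\sO_B^{\oplus(q+1)}\to\sG\to0 .
\]
On a general fiber the forms restrict to a basis of $H^0(\PP^1,\sO(q))$, so $\sG$ restricts to $\sO(1)^{\oplus q}$. Thus $\sF_1=\sG(-1)^{\oplus N}$ is trivial on a general fiber. The exact sequence shows that $\sF_1$ has rank $Nq$, $c_1=0$ and $\ch_2=N\big((q+1)-(q+1)^2\big)/2=-Nq(q+1)/2$. Moreover $\sF_1\ts A=(\sG\ts A_0)^{\oplus N}$ is ample.

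Hence $\sF_0$ and $\sF_1$ lie in the same smooth irreducible stack. Take a connected smooth chart $(U,0)$ of this stack at $\sF_0$, over which the universal sheaf $\sF_\tau$ is locally free. The condition that $\sF$ be locally free with $\sF\ts A$ ample is Zariski open, and $\sF_1$ satisfies it. By irreducibility it holds on a dense open subset of $U$. Put $\sE_\tau=\sF_\tau\ts A$.
\end{proof}

For $1\leq i\leq N$ let $C_i$ be the strict transform of a general line through $p_i$. Then $L_j\cdot C_i=\ell(1-N\delta_{ij})$. We fix $\ell$ so large that
\begin{equation}\label{ell}
\frac{k+2t}N\Big(1+\frac{A\cdot C_i}\ell\Big)<\theta\qquad(1\leq i\leq N).
\end{equation}

Let $X_\tau$ be the Grassmann bundle of $2$-planes in $\sE_\tau^*$, and let $Q_\tau^*$ be its tautological subbundle. Suppose that $\sE_\tau$ is ample. Then $Q_\tau$ is nef, being a quotient of the pull-back of $\sE_\tau$. Also $\det Q_\tau$ is ample, by the Pl\"ucker embedding and the ampleness of $\Lambda^2\sE_\tau$.

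Assume now that the conclusion of Theorem \ref{transfer} fails. Then $S^kQ_\tau^*\ts(\det Q_\tau^*)^t$ has a nonzero form whenever $\sE_\tau$ is ample. By Proposition \ref{family} and Lemma \ref{compact}, the convex cone $\sC$ of forms on $S^kQ_0^*\ts(\det Q_0^*)^t$ is nonzero. We shall derive a contradiction.

\subsection{An eigenform}

Pull the forms in $\sC$ back to the manifold of pairs $(b,g)$, where $b\in B$ and $g:\C^2\to\sE_{0,b}^*$ is injective. There $g$ trivializes $Q_0^*$. So $H\in\sC$ becomes a form $H_{b,g}$ on the trivial bundle $S^k\C^2$, with
\begin{equation}\label{equiv}
H_{b,g\gamma}(\xi)=|\det\gamma|^{2t}H_{b,g}(\gamma\xi),\qquad\gamma\in GL_2(\C).
\end{equation}
In local frames of the bundles $L_j\ts A$ we write $g=(g_1,\dots,g_N)$, where each $g_j$ is a $q\times2$ matrix. Let $\Gamma$ be the group of $N$-tuples $\beta=(\beta^1,\dots,\beta^N)$ of invertible lower triangular $q\times q$ matrices. It acts on $\sE_0^*$, and on $\sC$ by $(\beta H)_{b,g}=H_{b,\beta g}$.

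\begin{lemma}\label{eigen}
There are a nonzero $H\in\sC$ and real numbers $\nu_{jm}$ such that
\[
H_{b,\beta g}=\prod_{j,m}|\beta^j_{mm}|^{2\nu_{jm}}\,H_{b,g}\qquad\text{for all }\beta\in\Gamma .
\]
\end{lemma}

\begin{proof}
Give each $L_j\ts A$ a smooth metric, and let $h_0$ be the induced metric on $S^kQ_0^*\ts(\det Q_0^*)^t$. Put $\lambda(H)=\int_{X_0}\tr_{h_0}H$, for a fixed volume form. By Lemma \ref{compact}, applied to a constant family, the convex set $\{H\in\sC:\lambda(H)=1\}$ is compact in $L^1$.

Let $\sC'\subset\sC$ be a nonzero closed convex subcone preserved by $\beta\in\Gamma$. Schauder's fixed point theorem, applied to $H\mapsto\beta H/\lambda(\beta H)$, gives an eigenvector of $\beta$ in $\sC'$. The eigenvectors in $\sC'$ with the same eigenvalue again form a closed convex cone. By induction, finitely many elements which preserve $\sC'$ and commute on it have a common eigenvector in $\sC'$. By compactness the same is true for any such family of elements.

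Since $\beta h_0\leq\|\beta\|^{2k+4t}h_0$ and $H$ is bounded, an equation $\beta H=\kappa H$ with $H\neq0$ implies
\begin{equation}\label{growth}
\kappa^n\leq\|\beta^n\|^{2k+4t}\qquad(n\in\Z).
\end{equation}
If $\beta$ is unipotent, the right side grows polynomially in $|n|$, so $\kappa=1$.

Let $\Gamma_1\supset\Gamma_2\supset\dots\supset\{1\}$ be the derived series of the unipotent subgroup $\Gamma_1$ of $\Gamma$. If the cone of $\Gamma_{i+1}$-invariant forms is nonzero, then $\Gamma_i$ acts on it through an abelian group and therefore fixes a nonzero form. By descending induction, the cone of $\Gamma_1$-invariant forms is nonzero. The diagonal torus preserves this cone and has a common eigenvector $H$ in it. The eigenvalue is a positive character of the torus. It is locally bounded by \eqref{growth}, hence continuous, and so it has the stated shape.
\end{proof}

Fix $H$ as in Lemma \ref{eigen}, and put $d_j=\sum_m\nu_{jm}$. By \eqref{equiv} with $\gamma$ scalar, $\sum_jd_j=k+2t$. By Lemma \ref{basic}(2) we can choose a point $(b,g)$ with $H_{b,g}\neq0$ such that $b$ is a general point of $B$ and the first two rows of each $g_j$ are independent.

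\begin{lemma}\label{degrees}
All $\nu_{jm}\geq0$, and all $d_i<\theta$.
\end{lemma}

\begin{proof}
Multiply the $m$-th row of $g_j$ by a scalar tending to zero. The limit is still injective, since $N\geq2$. As $H$ is locally bounded, $\nu_{jm}\geq0$.

Let $C_i\cong\PP^1$ be the strict transform of the line through $p_i$ and $b$. Choose a coordinate $z$ on it with $b$ at $z=1$, and put $n_j=(L_j\ts A)\cdot C_i$. On $C_i$ we have $\sE_0^*=\bigoplus_j\sO(-n_j)^{\oplus q}$. Extend $g$ as a constant in the standard frames over $z\neq\infty$. In the standard frames at infinity this section is $(z^{n_1}g_1,\dots,z^{n_N}g_N)$. The nonnegative subharmonic function $u(z)=\tr H_{z,g}$ on $\C$ therefore satisfies
\[
u(z)=O\big(|z|^{2\sum_jn_jd_j}\big)\quad(z\to\infty),\qquad u(1)>0 .
\]
By the maximum principle,
\[
0\leq\sum_jn_jd_j=(\ell+A\cdot C_i)(k+2t)-\ell Nd_i .
\]
Now \eqref{ell} gives $d_i<\theta$.
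\end{proof}

\begin{proof}[End of the proof of Theorem \ref{transfer}]
Keep $b$ fixed. For $v\in\Omega_N$ choose vectors $w_j$ with $[v_j,w_j]=1$. Let $g(v)$ be the map whose $j$-th block has the rows $[v_j,\cdot\,]$, $[w_j,\cdot\,]$, $0,\dots,0$. Put
\[
H'_v=H_{b,g(v)} .
\]
Another choice of $w_j$ changes $g(v)$ by a unipotent element of $\Gamma$, so $H'$ is well defined. Locally $w_j$ can be chosen holomorphically in $v_j$. Hence $H'$ is a form of the same type as $H$, by Lemma \ref{basic}(1). The point $g$ chosen above lies in the $\Gamma$-orbit of some $g(v)$, so $H'\neq0$.

For $\gamma\in SL_2(\C)$ we can take $g(\gamma v)=g(v)\gamma^{-1}$. Then \eqref{equiv} gives $H'_{\gamma v}(\gamma\xi)=H'_v(\xi)$. Replacing $(v_j,w_j)$ by $(\lambda v_j,\lambda^{-1}w_j)$ shows that $H'$ has the weights $a_j=\nu_{j1}-\nu_{j2}$. By Lemma \ref{degrees}, $a_j\leq d_j<\theta$. So $H'$ is a nonzero invariant form with all weights less than $\theta$, contrary to the hypothesis.
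\end{proof}

\section{Comparison of ampleness and metric positivity}

\begin{proof}[Proof of Theorem \ref{neg}]
Since $\det E$ is positive for ample $E$, semipositivity for one exponent implies it for all larger exponents. So we may assume $t\geq0$. In the three cases of Theorem \ref{config}, the number $(N\theta-k)/2$ equals
\[
1,\qquad \frac32-\frac1{2k+6},\qquad \frac{2k}{k+1}
\]
respectively. For part (1) take the first case. For part (2) take whichever of the other two gives $t_k$. Choose $t'$ with $t<t'<(N\theta-k)/2$. By Theorem \ref{transfer}, there is a nef bundle $Q$ of rank two on a projective manifold $X$, with $\det Q$ ample, such that $S^kQ^*\ts(\det Q^*)^{t'}$ has no nonzero Griffiths form in part (1), and no nonzero Nakano form in part (2).

Choose an integer $m\geq1$ with $k+t(m+r)\leq mt'$. By the Bloch--Gieseker construction \cite[Theorem 4.1.10]{L}, there are a projective manifold $X'$, a finite surjective map $\rho:X'\to X$ and a line bundle $P$ on $X'$ with $\rho^*\det Q=P^m$. Then $P$ is ample, and
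\[
E=\big(\rho^*Q\oplus\sO_{X'}^{\oplus(r-2)}\big)\ts P
\]
is an ample bundle of rank $r$ with $\det E=P^{m+r}$.

Suppose that $S^kE\ts(\det E)^t$ is Griffiths-semipositive, respectively dual-Nakano-semipositive. Then so is its quotient $\rho^*S^kQ\ts P^{k+t(m+r)}$. Hence so is
\[
\rho^*S^kQ\ts P^{mt'}=\rho^*\big(S^kQ\ts(\det Q)^{t'}\big).
\]
By Lemma \ref{basic}(4), the dual metric gives a nonzero Griffiths, respectively Nakano, form on $S^kQ^*\ts(\det Q^*)^{t'}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
For $t\geq1$ and ample $E$, the bundle $S^kE\ts(\det E)^t$ is Nakano-positive by \cite{B1}. Together with Theorem \ref{neg}(1), this proves (1). If $E$ is ample of rank two, Theorem \ref{pos} with $F=(\det E)^2$ gives dual-Nakano-positivity for $t=2$, and hence for $t\geq2$. The converse statements in (2) follow from Theorem \ref{neg}(2), because $t_k>1$ and $t_k\to2$.
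\end{proof}

\begin{remark}\label{gap}
The proof of dual-Nakano-positivity in \cite{LSY} rests on Theorem 4.8 there (in the numbering of the arXiv version). That theorem claims a metric on $\sO_{\PP(E)}(1)$ whose Hessian in the base coordinates is negative along a whole fiber. This Hessian depends on the local trivialization. It is computed in a normal frame for a metric on $S^kE$, and then used in a frame induced from $E$. In general a normal frame of $S^kE$ is not induced from $E$.
\end{remark}

\begin{remark}\label{vanishing}
The vanishing theorem deduced from \eqref{lsy} does not need a metric. Let $n=\dim X$, $p:Y=\PP(E^*)\to X$ and $V=S^kE\ts F$. Suppose that $M=\sO(k+r)\ts p^*(\det E^*\ts F)$ is ample. Then $V^*=R^{r-1}p_*M^{-1}$. By Bott's formula, the sheaves $\Omega^a_{Y/X}\ts M^{-1}$ have direct images only in degree $r-1$. The filtration of $\Omega_Y^j$ therefore gives an injection
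\[
H^0(X,\Omega_X^j\ts V^*)\hookrightarrow H^{r-1}(Y,\Omega_Y^j\ts M^{-1}).
\]
The right side is zero for $j<n$ by the Akizuki--Nakano theorem. By Serre duality, $H^{q,n}(X,V)=0$ for $q\geq1$. In particular, the examples of Theorem \ref{neg}(2) with $t=1$ are not detected by this vanishing.
\end{remark}

\begin{remark}
In any rank, known results give a finite dual-Nakano exponent. If $V$ is Griffiths-positive, then $S^kV\ts\det V$ is Nakano-positive and dual-Nakano-positive. This is \cite[Theorem 7.2(1)]{LSY}, which extends Demailly--Skoda \cite{DS}, and it is not affected by Remark \ref{gap}. Indeed, formula \eqref{bern} holds in any fiber dimension. For a metric on $\PP(V^*)$ induced from $V$ the forms $\mu_i$ vanish, and the remaining term is positive in both senses. For ample $E$ of rank $r$ we may take $V=E\ts\det E$. It follows that $S^kE\ts(\det E)^{k+r+1}$ is dual-Nakano-positive.
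\end{remark}

\noindent\textbf{Problem.} Is $S^kE\ts(\det E)^2$ dual-Nakano-positive for ample $E$ of every rank? By Theorem \ref{neg}, no smaller exponent can work for all $k$ in any rank $r\geq2$. Our proof of Theorem \ref{curves} does not extend to fibers of higher dimension, where the curvature of the fiber enters \eqref{weitz} with no sign. In rank two, it also remains to find the best real exponent for a single value of $k$, which lies between $t_k$ and $2$.

\end{document}
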